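\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}
\newtheorem{example}[subsubsection]{Example}
\newtheorem{question}[subsubsection]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\LG}{LG}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}

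\title{Ball quotients and $A$-hypergeometric systems of minimal rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An $A$-hypergeometric system with $n$ essential variables has rank at least $n+1$. For $n\geq 2$ we determine, up to commensurability, all lattices in $\PU(n,1)$ which are monodromy groups of systems of rank exactly $n+1$: they are the Deligne--Mostow lattices. Apart from systems of Lauricella type there is a single such system, attached to a conic and three lines. We show that it defines a three-parameter family of complex hyperbolic structures on torus quotients of the Lagrangian Grassmannian $\LG(3,6)$, exactly three of which are ball quotient orbifolds.
\end{abstract}

\maketitle

\section{Introduction}

It goes back to Schwarz that, for suitable parameters, the ratio of two solutions of Gauss's hypergeometric equation uniformizes the quotient of a disc by a lattice. Deligne and Mostow \cite{DM,Mos86,Mos88}, completing work of Picard and Terada, carried out the same analysis for Lauricella's functions of $n\geq 2$ variables. They obtained a finite list of lattices in $\PU(n,1)$, some of them non-arithmetic. Few other non-arithmetic lattices in these groups have been found since (see \cite{DPP16,DPP21,Der,Yu}), and to our knowledge none is known for $n\geq 4$.

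Lauricella's functions are a very special case of the $A$-hypergeometric functions of Gelfand, Kapranov and Zelevinsky, and one may hope that this much larger class uniformizes further ball quotients. Here we work out exactly what it gives. There is one additional family of complex hyperbolic structures, and there is no additional commensurability class of lattices.

\subsection{Main results}
Let $A\subset\Z^d$ be a finite set which generates $\Z^d$ and lies on an affine hyperplane not containing $0$. For $\beta\in\C^d$, let $H_A(\beta)$ be the associated hypergeometric system on $\C^A$; we recall its definition in \S\ref{sec:prelim}. Ratios of its solutions are invariant under a $d$-dimensional torus, so they are functions of $n=|A|-d$ variables. If the system has rank $r$, these ratios define the multivalued \emph{Schwarz map} to $\PP^{r-1}$ (see \cite{Sti}). One always has $r\geq n+1$, and the Schwarz map can uniformize a quotient of the ball $\BB^n\subset\PP^n$ only if equality holds.

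\begin{definition}
We say that $H_A(\beta)$ has \emph{minimal rank} if $r=n+1$. We then write $\Gamma_A(\beta)\subset\PGL_{n+1}(\C)$ for its projective monodromy group.
\end{definition}

\begin{question}\label{question}
Which lattices in $\PU(n,1)$ are of the form $\Gamma_A(\beta)$? In particular, can such a lattice be non-arithmetic when $n\geq 4$?
\end{question}

For $\mu\in(\C\setminus\Z)^{n+3}$ with $\sum\mu_i=2$, let $\Gamma_\mu\subset \PGL_{n+1}(\C)$ be the projective monodromy group, over $M_{0,n+3}$, of the twisted cycles for the integrand $\prod(t-t_i)^{-\mu_i}dt$. A \emph{Deligne--Mostow lattice} is a group $\Gamma_\mu$, with all $\mu_i\in(0,1)$, which is a lattice in $\PU(n,1)$. Commensurability of lattices is always meant up to conjugation by an isometry of the ball.

\begin{theorem}\label{thm:main}
Let $n\geq 2$, and let $H_A(\beta)$ have minimal rank, with $\beta\in\C^d$ arbitrary. If $\Gamma_A(\beta)$ is conjugate to a lattice in $\PU(n,1)$, then it is commensurable with a Deligne--Mostow lattice. Every Deligne--Mostow lattice occurs, up to commensurability.
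\end{theorem}

The Deligne--Mostow lattices with $n\geq2$ were classified in \cite{Mos88,Thu}; they have $n\leq 9$, and the non-arithmetic ones have $n\leq 3$. They fall into $38$ commensurability classes, $10$ of which are non-arithmetic \cite{YuZheng}. So Theorem~\ref{thm:main} answers Question~\ref{question}:

\begin{corollary}
The lattices $\Gamma_A(\beta)$ with $n\geq 2$ form exactly $38$ commensurability classes. There are none for $n\geq 10$, and all are arithmetic for $n\geq 4$.
\end{corollary}

The substance of the theorem concerns one system. For a symmetric $3\times 3$ matrix $a=(a_{ij})$, put $\partial_{ii}=\partial/\partial a_{ii}$ and $\partial_{ij}=\frac12\,\partial/\partial a_{ij}$ for $i\neq j$. The \emph{Veronese system} with parameter $s\in\C^3$ is
\begin{align}
\partial_{ij}\partial_{kl}F&=\partial_{ik}\partial_{jl}F &&\text{for all } i,j,k,l,\label{eq:minors}\\
\Big(2\sum_j a_{ij}\partial_{ij}+s_i\Big)F&=0 &&\text{for } i=1,2,3.\label{eq:euler}
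\end{align}
This is $H_A(-s)$ for $A=\{e_i+e_j\}$, in the lattice of integer vectors with even sum. It has $n=3$ and rank $4$. Write $\Gamma(s)$ for its projective monodromy group. Call two parameters \emph{equivalent} if they differ by permutations, substitutions $s_i\mapsto 1-s_i$, and translations by integer vectors with even sum. We will see that equivalent parameters in $(\C\setminus\Z)^3$ give conjugate groups.

\begin{theorem}\label{thm:explicit}
Suppose $\Gamma(s)$ is conjugate to a lattice in $\PU(3,1)$. Then no $s_i$ is an integer and, after replacing $s$ by an equivalent parameter, one of the following holds.
\begin{enumerate}
\item $s_1=s_2$, and $\Gamma(s)$ is commensurable with $\Gamma_\mu$ for
\[\mu=\Big(s_1,\ 1-s_1,\ \frac{s_3}2,\ \frac{s_3}2,\ \frac{1-s_3}2,\ \frac{1-s_3}2\Big).\]
\item $s_1+s_2+s_3=2$, and $\Gamma(s)$ is commensurable with $\Gamma_\mu$ for
\[\mu=(1-s_1,\ 1-s_1,\ 1-s_2,\ 1-s_2,\ 1-s_3,\ 1-s_3).\]
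\end{enumerate}
In both cases $\Gamma(s)$ is commensurable with a Deligne--Mostow lattice.
\end{theorem}

The proof has two parts. The Veronese system has the symmetries of a cube, and each edge of the cube gives a triangle group inside $\Gamma(s)$. If $\Gamma(s)$ is discrete, the spherical ones are finite, and this forces $s$ onto one of the hyperplanes in Theorem~\ref{thm:explicit}. On those hyperplanes the system comes from a \emph{rank one} local system by a single integration. When $s_1=s_2$, this integration is Katz's middle convolution \cite{Katz} in the variable $a_{12}$, applied to a product of powers of two minors of $a$.

\begin{remark}[Comparison with earlier work]
We are not aware of an earlier answer to Question~\ref{question}. The reduction to the Veronese system is a quick consequence of the classification of lattice polytopes of degree one by Batyrev and Nill \cite{BN}. Testing discreteness on spherical triangle subgroups is an idea of Mostow \cite{Mos88}. The closest results in spirit are those of Yu--Zheng \cite{YuZheng} and Yu--Zhong \cite{YuZhong}, on commensurabilities of Deligne--Mostow groups with one another and with the groups of Ghazouani--Pirio.
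\end{remark}

\subsection{The Lagrangian Grassmannian}
For $I\subset\{1,2,3\}$ let $p_I$ be the corresponding principal minor of $a$, with $p_\emptyset=1$. Symmetric matrices form a chart of the Lagrangian Grassmannian $\LG=\LG(3,6)$, and the $p_I$ are Pl\"ucker coordinates. They cut out eight divisors $D_I\subset\LG$; let $U$ be the complement of their union. The diagonal torus $T$ acts by $a\mapsto tat$. Put
\[
\theta_I=\frac12\Big(\sum_{i\notin I}s_i+\sum_{i\in I}(1-s_i)-1\Big).
\]
For $s\in\Q^3$, let $X_s$ be the quotient by $T$ of the stable locus of $\LG$, for the linearization described in \S\ref{sec:git}. It plays the role of the moduli space of weighted points on $\PP^1$.

\begin{theorem}\label{thm:unif}
Let $s\in\Q^3$ satisfy $\theta_I>0$ for all $I$.
\begin{enumerate}
\item The Schwarz map of the Veronese system defines a complex hyperbolic structure on the orbifold $U/T$, with cone angle $2\pi\theta_I$ at a general point of $D_I/T$.
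\item All the $\theta_I$ are reciprocals of integers if and only if, up to permutations and substitutions $s_i\mapsto 1-s_i$,
\[
s=\big(\tfrac12,\tfrac12,\tfrac12\big),\qquad \big(\tfrac12,\tfrac12,\tfrac23\big),\qquad\text{or}\qquad\big(\tfrac7{12},\tfrac7{12},\tfrac12\big).
\]
In these cases $\Gamma(s)$ is a non-cocompact lattice, and $X_s\simeq\Gamma(s)\backslash\BB^3$.
\end{enumerate}
\end{theorem}

\begin{example}
For $s=(\frac7{12},\frac7{12},\frac12)$, the weights in Theorem~\ref{thm:explicit}(1) are $(7,5,3,3,3,3)/12$. These are the weights of the only non-arithmetic Deligne--Mostow lattice in $\PU(3,1)$. So this torus quotient of $\LG(3,6)$ is a non-arithmetic ball quotient.
\end{example}

\section{Preliminaries on hypergeometric systems}\label{sec:prelim}

Throughout we write $e(x)=\exp(2\pi i x)$.

\subsection{Systems of minimal rank}
Let $(a_v)_{v\in A}$ be the coordinates on $\C^A$, and $\partial_v=\partial/\partial a_v$. The system $H_A(\beta)$ consists of the equations $\partial^kF=\partial^lF$, for all $k,l\in\Z_{\geq0}^A$ with $\sum k_vv=\sum l_vv$, together with $\sum_v v\,a_v\partial_vF=\beta F$.

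Let $P$ be the convex hull of $A$, and $\vol(A)$ its normalized volume. The parameter $\beta$ is \emph{resonant} if it lies in $\Z^d+\C\Phi$ for some facet $\Phi$ of $P$. The set $A$ is a \emph{pyramid} if some $v\in A$ is not in the linear span of the others. We use the following standard results.

\begin{theorem}\label{thm:gkz}
\begin{enumerate}
\item \cite{GZK,Ado,SST} The rank of $H_A(\beta)$ is at least $\vol(A)$, with equality if $\beta$ is non-resonant.
\item \cite{GZK,Hotta} The solutions form a local system away from the zeros of the principal $A$-determinant, and the system has regular singularities.
\item \cite{GKZ,Beu,SW} If $A$ is not a pyramid, the monodromy is irreducible if and only if $\beta$ is non-resonant.
\item \cite{Beu} For non-resonant $\beta$, the monodromy depends only on $\beta$ modulo $\Z^d$.
\end{enumerate}
\end{theorem}

If $A$ is a pyramid with apex $v$, every solution is a fixed power of $a_v$ times a solution of a system for $A\setminus\{v\}$. Removing $v$ changes neither $n$, nor the rank, nor the projective monodromy. So we may always assume that $A$ is not a pyramid.

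\begin{proposition}\label{prop:minimal}
The rank of $H_A(\beta)$ is at least $n+1$. If equality holds, $n\geq 1$, and $A$ is not a pyramid, then either $H_A(\beta)$ is a Veronese system, or $A$ is isomorphic to a \emph{prism}
\[
\{(e_i,k):1\leq i\leq m,\ 0\leq k\leq h_i\}\subset\Z^m\times\Z,\qquad h_i\geq 1,\quad \textstyle\sum h_i=n+1.
\]
\end{proposition}

\begin{proof}
The coefficients $h_i^*$ of the $h^*$-polynomial of $P$ are non-negative, by Stanley's theorem. Their sum is $\vol(A)$, and $h_0^*=1$, $h_1^*=|P\cap\Z^d|-d\geq n$. So the rank is at least $n+1$. If equality holds, then $A=P\cap\Z^d$ and $h_i^*=0$ for $i\geq2$. By \cite{BN}, a lattice polytope with $h_i^*=0$ for $i\geq 2$ is either the convex hull of a prism with heights $h_i\geq0$, or an iterated pyramid over twice the standard triangle. A height $h_i=0$ would make $A$ a pyramid.
\end{proof}

For a prism, a point of $\C^A$ is a tuple of polynomials $P_i(t)$ of degrees $h_i$. Write $\beta=(\beta_1,\dots,\beta_m,\beta_0)$. Then the Euler integrals
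\begin{equation}\label{eq:prism}
\int_\gamma t^{-\beta_0-1}\prod_iP_i(t)^{\beta_i}\,dt
\end{equation}
over compact twisted cycles $\gamma$ are solutions. Non-resonance means that $\beta_0$ and $\sum h_i\beta_i-\beta_0$ are not integers and, if $m\geq 2$, that none of $\beta_1,\dots,\beta_m$ is an integer.

\subsection{Recognizing Deligne--Mostow lattices}
Let $\mu\in(\C\setminus\Z)^{n+3}$ have sum $2$. By a \emph{form of type $\mu$} we mean a non-zero multiple of $\prod(t-t_i)^{-\mu_i}dt$, for distinct points $t_i\in\PP^1$; a factor with $t_i=\infty$ is omitted. Its space of compact twisted $1$-cycles has dimension $n+1$. The next lemma is from \cite[\S2]{DM}.

\begin{lemma}\label{lem:nonzero}
A form of type $\mu$ has a non-zero period.
\end{lemma}

\begin{proof}
Otherwise it has a primitive with the same multiplicative monodromy. As $\mu_i\notin\Z$, this primitive has order $1-\mu_i$ at $t_i$, and it is holomorphic elsewhere. Its orders must sum to zero, but $\sum(1-\mu_i)=n+1>0$.
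\end{proof}

\begin{lemma}\label{lem:recognize}
Let $n\geq 2$. Let $S$ be a rank $n+1$ local system of holomorphic functions on a smooth variety $B$, whose projective monodromy $\Gamma$ is a lattice in $\PU(n,1)$. Suppose that a connected variety $B'$, \'etale over $B$, carries a family of forms of type $\mu$ whose periods lie in $S$, and whose singular points define a dominant morphism $B'\to M_{0,n+3}$. Then $\Gamma$ is commensurable with $\Gamma_\mu$, and with a Deligne--Mostow lattice.
\end{lemma}

\begin{proof}
A dominant morphism of smooth connected varieties has image of finite index on fundamental groups. By Borel density, $S|_{B'}$ is therefore irreducible. Integration maps the local system of twisted cycles to $S|_{B'}$. This map is non-zero by Lemma~\ref{lem:nonzero}, and the ranks agree, so it is an isomorphism. Thus $\Gamma$ and $\Gamma_\mu$ share a subgroup of finite index.

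It follows that $\Gamma_\mu$ normalizes a lattice in $\PU(n,1)$, and hence its real Zariski closure $\PU(n,1)$. This group is its own normalizer, as $n\geq2$. So $\Gamma_\mu$ is a lattice in $\PU(n,1)$.

The twist about $t_i$ and $t_j$ has eigenvalues proportional to $(1,\dots,1,e(-\mu_i-\mu_j))$. The eigenvalues of an element of $\mathrm{U}(n,1)$, with multiplicities, are stable under $\lambda\mapsto1/\bar\lambda$. As $n\geq2$, all $\mu_i+\mu_j$ are real, and so $\mu$ is real. By \cite[Corollary 2.21]{DM}, $\Gamma_\mu$ preserves a Hermitian form of signature $(\sum\{\mu_i\}-1,\ \sum\{-\mu_i\}-1)$, where braces denote fractional parts. By Zariski density this is the form defining $\PU(n,1)$, up to a scalar. So one of $\{\mu\}$ and $\{-\mu\}$ has sum $2$. Finally, $\Gamma_\mu$ depends only on $\mu$ modulo $\Z$, and changing the sign of $\mu$ replaces it by its complex conjugate.
\end{proof}

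\section{Computing the monodromy of the Veronese system}

The parameter $s$ is non-resonant exactly when no $s_i$ is an integer. We assume this throughout the section. The principal $A$-determinant vanishes exactly where some $p_I$ does, so the solutions form a rank $4$ local system $S(s)$ on $U$. Write $Q_a(x)=\sum a_{ij}x_ix_j$, and abbreviate $\theta_{\{1,2\}}$ to $\theta_{12}$, and so on. We will use
\begin{equation}\label{eq:theta}
\theta_I+\theta_{I^c}=\tfrac12,\qquad \theta_1+\theta_2+\theta_3+\theta_{123}=1,\qquad\theta_1+\theta_2=s_3,\qquad \theta_2-\theta_1=s_1-s_2.
\end{equation}

\subsection{Symmetries}
Define $a'=\iota(a)$ by
\[
a'_{11}=-\frac1{a_{11}},\qquad a'_{1j}=\frac{a_{1j}}{a_{11}},\qquad a'_{jk}=a_{jk}-\frac{a_{1j}a_{1k}}{a_{11}}\qquad(j,k\geq2).
\]
Then $p_I(a')=\pm p_{I\triangle\{1\}}(a)/a_{11}$, so $\iota$ is an automorphism of $U$. The following lemma says that the system lives naturally on $\LG$. It reflects the Weil representation; for hypergeometric systems on Hermitian symmetric spaces in general, see \cite{Tan}.

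\begin{lemma}\label{lem:sym}
The rule $F\mapsto a_{11}^{-1/2}\,F\circ\iota$ carries local sections of $S(1-s_1,s_2,s_3)$ to local sections of $S(s)$.
\end{lemma}

\begin{proof}
Equation \eqref{eq:euler} says that $F(tat)=\prod t_i^{-s_i}F(a)$. We have $\iota(tat)=t'\iota(a)t'$ with $t'=(t_1^{-1},t_2,t_3)$, so the new function has the right homogeneity.

Whether the new function satisfies \eqref{eq:minors} at a point is a linear condition on the $2$-jet of $F$. The $2$-jets satisfying \eqref{eq:minors} are spanned by those of the functions $a\mapsto e^{-Q_a(x)}$, for $x\in\C^3$. Indeed, a polynomial of degree at most $2$ which vanishes on symmetric matrices of rank one is a linear combination of $2\times2$ minors. So it suffices to treat these exponentials. For $\operatorname{Re}a_{11}>0$, completing the square gives
\[
\sqrt\pi\,a_{11}^{-1/2}e^{-Q_{\iota(a)}(x)}=\int_\R e^{2x_1y}\,e^{-Q_a(y,x_2,x_3)}\,dy.
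\]
The right side satisfies \eqref{eq:minors}, and we conclude by analytic continuation.
\end{proof}

Together with Theorem~\ref{thm:gkz}(4), this shows that equivalent parameters have conjugate projective monodromy. View the sets $I$ as the vertices of a cube. Then $\iota$ and the permutations of indices generate the full symmetry group of the cube, which permutes the divisors $D_I$ and the numbers $\theta_I$ compatibly. This is what ``by symmetry'' means below.

\subsection{Local monodromy}
Removing the vertex $2e_3$ from $A$ leaves a prism $A'$ with heights $(2,1)$. Up to a constant, the Euler integrals of $H_{A'}(-s)$ are
\begin{equation}\label{eq:face}
\int_\gamma t^{s_1-1}(a_{11}t^2+2a_{12}t+a_{22})^{-\theta_3}(a_{13}t+a_{23})^{-s_3}\,dt.
\end{equation}

\begin{lemma}\label{lem:local}
Suppose $\theta_3\notin\Z$. Near a point of $D_3=\{a_{33}=0\}$ lying on no other $D_I$, we have $S(s)=S_0\oplus S_1$, where
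\begin{itemize}
\item $S_0$ has dimension $3$, consists of holomorphic functions, and is identified by restriction to $D_3$ with the space of cycles $\gamma$ in \eqref{eq:face};
\item $S_1$ is spanned by $a_{33}^{\theta_3}f$, with $f$ holomorphic and $f|_{D_3}=a_{13}^{-s_1}a_{23}^{-s_2}$.
\end{itemize}
By symmetry, whenever $\theta_I\notin\Z$, a meridian of $D_I$ acts semisimply, with eigenvalues proportional to $(1,1,1,e(\theta_I))$.
\end{lemma}

\begin{proof}
Subtract the first two equations \eqref{eq:euler} from the third, apply $\partial_{33}$, and use $\partial_{33}\partial_{jk}F=\partial_{j3}\partial_{k3}F$. This gives
\begin{equation}\label{eq:bessel}
a_{33}\partial_{33}^2F+(1-\theta_3)\partial_{33}F=\sum_{j,k\leq2}a_{jk}\partial_{j3}\partial_{k3}F.
\end{equation}
By regularity, $F$ is a finite sum of holomorphic functions times terms $a_{33}^\rho(\log a_{33})^k$. The indicial roots of \eqref{eq:bessel} are $0$ and $\theta_3$, and they do not differ by an integer. So no logarithms occur, and $S(s)=S_0\oplus S_1$ with elements of the forms $f$ and $a_{33}^{\theta_3}f$ respectively, $f$ holomorphic. In both cases \eqref{eq:bessel} determines $f$ from $f_0=f|_{D_3}$.

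For $F\in S_1$, the coefficient of $a_{33}^{\theta_3-1}$ in $\partial_{33}\partial_{jk}F=\partial_{j3}\partial_{k3}F$ shows that $\partial_{jk}f_0=0$ for $j,k\leq2$. By \eqref{eq:euler}, $f_0$ is then a multiple of $a_{13}^{-s_1}a_{23}^{-s_2}$. So $\dim S_1\leq1$.

For $F\in S_0$, the function $f_0$ solves $H_{A'}(-s)$. This system is non-resonant, since none of $s_1,s_2,s_3,\theta_3$ is an integer. It is therefore irreducible of rank $3$, and by Lemma~\ref{lem:nonzero} the integral \eqref{eq:face} identifies its solutions with the cycles $\gamma$. So $\dim S_0\leq3$. As $S(s)$ has rank $4$, both bounds are equalities.
\end{proof}

\subsection{Triangle subgroups}
\begin{lemma}\label{lem:triangle}
Suppose no $\theta_I$ is an integer. There are monodromy transformations $\sigma,\tau$ of a fibre $S$ of $S(s)$, and a plane $W\subset S$ containing the images of $\sigma-1$ and $\tau-1$, with the following properties. On $W$, the eigenvalues of $\sigma$ are $(1,e(\frac12-\theta_3))$, those of $\tau$ are $(1,e(\theta_2))$, and $\tr(\sigma\tau)=0$.
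\end{lemma}

\begin{proof}
Fix non-zero $a_{11},a_{13},a_{23}$, and a disc $\Delta$ centred at $0$ whose closure does not contain $-a_{23}/a_{13}$. Let the two roots of $a_{11}t^2+2a_{12}t+a_{22}$ move in $\Delta\setminus\{0\}$ without colliding. This defines loops in $D_3$ avoiding the other $D_I$. We push them into $U$ by giving $a_{33}$ a small constant value. Let $\sigma$ be the half twist of the two roots, and let $\tau$ move one root around $0$. These are the standard generators of the braid group of type $B_2$, so $(\sigma\tau)^2$ is the full rotation of both roots about $0$.

In the decomposition of Lemma~\ref{lem:local}, these loops act trivially on $S_1$. Let $W\subset S_0$ be the space of cycles supported in $\Delta$. It has dimension $2$: up to homotopy, the inclusion of the punctured disc in the punctured sphere is an inclusion of graphs, so it is injective on twisted $H_1$. Our braids are supported in $\Delta$, so they change any cycle by an element of $W$.

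When the roots $r_1,r_2$ collide, the period \eqref{eq:face} of the vanishing cycle behaves like $(r_1-r_2)^{1-2\theta_3}$. When $r_1\to0$, the period of the vanishing cycle behaves like $r_1^{s_1-\theta_3}=r_1^{\theta_2}$. This gives the eigenvalues of the pseudo-reflections $\sigma$ and $\tau$. Rotating the variable $t$ shows that $(\sigma\tau)^2$ acts on $W$ by the scalar $c=e(s_1-2\theta_3)$. On the other hand $\det(\sigma\tau|_W)=-c$. So the eigenvalues of $\sigma\tau$ on $W$ are $\pm\sqrt c$.
\end{proof}

\subsection{Two reductions to rank one}
\begin{proposition}\label{prop:reduce}
Suppose $s_1=s_2$, or $s_1+s_2+s_3=2$, and let $\mu$ be as in the corresponding case of Theorem~\ref{thm:explicit}. Then some connected variety \'etale over $U$ carries a family of forms of type $\mu$ whose periods lie in $S(s)$, and whose singular points dominate $M_{0,6}$.
\end{proposition}

\begin{proof}
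In both cases no $\mu_i$ is an integer, because no $s_i$ is. The required variety is obtained by shrinking $U$ and ordering the singular points.

Suppose $s_1=s_2$. Put
\[\varphi(a)=p_{12}(a)^{(s_3-1)/2}\,p_{123}(a)^{-s_3/2}.\]
For $a$ positive definite and $\operatorname{Re}s_3>0$, this is a constant multiple of $\int_{\R^3}e^{-Q_a(x)}|x_3|^{s_3-1}dx$. Hence $\varphi$ satisfies \eqref{eq:minors}, and by analytic continuation it does so for every $s_3$. Also $\varphi(tat)=(t_1t_2)^{-1}t_3^{-s_3}\varphi(a)$. Let $E$ be the symmetric matrix with $E_{12}=E_{21}=1$ and all other entries zero, and consider the convolution
\[
F(a)=\int_\gamma z^{-s_1}\varphi(a+zE)\,dz.
\]
It satisfies \eqref{eq:minors}, since those equations have constant coefficients. The substitution $z\mapsto t_1t_2z$ gives $F(tat)=(t_1t_2)^{-s_1}t_3^{-s_3}F(a)$. So $F\in S(s)$. Both minors of $a+zE$ are quadratic in $z$, so the integrand has type $\mu$. To see dominance, take $a_{ii}=1$, $a_{13}=\cos\alpha$ and $a_{23}=\cos\alpha'$. In the coordinate $z+a_{12}$, the singular points are
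\[\infty,\quad 1,\quad -1,\quad a_{12},\quad \cos(\alpha+\alpha'),\quad \cos(\alpha-\alpha').\]

Suppose instead that $s_1+s_2+s_3=2$. Let $\Omega=x_1dx_2dx_3-x_2dx_1dx_3+x_3dx_1dx_2$. The multivalued $2$-form $\prod x_i^{s_i-1}\,\Omega/Q_a$ on $\PP^2$ satisfies \eqref{eq:minors} pointwise, and its periods satisfy \eqref{eq:euler} by a change of variables. Integrating over tubes around the conic $Q_a=0$, we find that the periods of its residue lie in $S(s)$. This residue has exponent $s_i-1$ at each of the two points where $x_i=0$, and no other zeros or poles, so it has type $\mu$. Six general points on a conic arise in this way, by joining them in pairs.
\end{proof}

\section{Proofs of the main theorems}

\subsection{The Veronese system}
\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
A lattice acts irreducibly, so no $s_i$ is an integer, by Theorem~\ref{thm:gkz}(3). By Proposition~\ref{prop:reduce} and Lemma~\ref{lem:recognize}, it suffices to show that $s$ is equivalent to a parameter with $s_1=s_2$ or with $\sum s_i=2$.

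If some $\theta_I$ is an integer, we may assume by symmetry that $I=\{1,2,3\}$. Then $\sum s_i$ is an even integer, and a translation makes it $2$. So assume that no $\theta_I$ is an integer. By Lemma~\ref{lem:local} and the eigenvalue argument in Lemma~\ref{lem:recognize}, all $\theta_I$ are real. Let $d_I$ be the distance from $\theta_I$ to $\Z$. Since $\theta_I+\theta_{I^c}=\frac12$, we have $0<d_I<\frac12$. Put $\Lambda=\{\frac15,\frac14,\frac13,\frac25\}$.

\smallskip
\emph{Claim. If $|I|$ and $|J|$ are odd and $d_I>d_J$, then $d_I\in\Lambda$ and $\frac12-d_J\in\Lambda$.}
\smallskip

By symmetry we may take $I=\{2\}$ and $J=\{3\}$. Let $\sigma,\tau,W$ be as in Lemma~\ref{lem:triangle}, and $G=\langle\sigma,\tau\rangle$. Rescale $\sigma|_W$ and $\tau|_W$, by scalars of absolute value one, to have determinant one. Then the traces of $\sigma$, $\tau$ and $\sigma\tau$ become
\[x=\pm2\sin\pi d_3,\qquad y=\pm2\cos\pi d_2,\qquad 0.\]
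Since $d_2>d_3$ we have $x^2+y^2<4$. These are therefore the traces of an irreducible pair in $\mathrm{SU}(2)$. An irreducible pair is determined by its three traces, so $G$ acts irreducibly on $W$ and preserves a definite Hermitian form there.

The monodromy also preserves a form $h$ of signature $(3,1)$ on $S$, up to positive scalars. Its restriction to $W$ is non-zero, since $h$ has no isotropic plane. As $G|_W$ is relatively compact, the scalars are trivial on $G$. By Schur's lemma, $h|_W$ is definite. So $S=W\oplus W^\perp$, and $G$ is trivial on $W^\perp$, because $(g-1)W^\perp\subset W\cap W^\perp$ for $g\in G$. Thus $G$ is relatively compact. Its image in the discrete group $\Gamma(s)$ is then finite, and so is its image $\bar G$ in $\PGL(W)$.

The group $\bar G$ is generated by rotations through the angles $2\pi d_2$ and $2\pi(\frac12-d_3)$, both strictly between $0$ and $\pi$. In a cyclic or dihedral group two such rotations would share an axis, contradicting irreducibility. So $\bar G$ is $A_4$, $S_4$ or $A_5$, and both rotations have order $3$, $4$ or $5$. This proves the claim.

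Suppose now that $d_1,d_2,d_3,d_{123}$ are distinct. By the claim, each of the two middle values $d$ satisfies both $d\in\Lambda$ and $\frac12-d\in\Lambda$. Then both equal $\frac14$, a contradiction. So two of the four values agree, and by symmetry we may assume $d_1=d_2$. By \eqref{eq:theta}, either $s_3$ or $s_1-s_2$ is an integer. The first is excluded. Translating by a multiple of $(1,0,1)$, we obtain $s_1=s_2$.
\end{proof}

\subsection{The general case}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $A$ is not a pyramid. Then $\beta$ is non-resonant, by Theorem~\ref{thm:gkz}(3). By Proposition~\ref{prop:minimal} and Theorem~\ref{thm:explicit}, we may assume that $A$ is a prism.

Suppose first that $m=1$ and $\beta_1\in\Z$. By Theorem~\ref{thm:gkz}(4) we may take $\beta_1=-1$. The residue of the integrand \eqref{eq:prism} at a root of $P_1$ then spans a line of solutions which is preserved by a subgroup of finite index. This contradicts Borel density.

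In every other case, non-resonance says that the integrand \eqref{eq:prism} has non-integral exponents at $0$, at $\infty$, and at the $n+1$ roots of $\prod P_i$. These points dominate $M_{0,n+3}$, so Lemma~\ref{lem:recognize} applies.

Conversely, any $\mu\in(0,1)^{n+3}$ with sum $2$ is the type of \eqref{eq:prism} for the prism with all $h_i=1$ and a non-resonant $\beta$. That system is irreducible of rank $n+1$. By Lemma~\ref{lem:nonzero} its solutions are identified with the twisted cycles, so its monodromy has finite index in $\Gamma_\mu$.
\end{proof}

\section{Recollections on the torus quotient}\label{sec:git}

From now on $s\in\Q^3$ and all $\theta_I>0$. Then $0<s_i<1$, and $w=\frac12\sum s_i$ lies in $(\frac12,1)$.

\subsection{Stability}
The eight open sets $p_I\neq0$ cover $\LG$. Each is a space of symmetric matrices, and the transition maps are composites of $\iota$ and its permutations. In particular the $p_I$ define a finite $T$-equivariant map $\LG\to\PP^7$.

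Let $v_I\in\{\pm1\}^3$ have entries $+1$ exactly on $I$, and put $\xi=2s-(1,1,1)$. Then $\theta_I=(1-\xi\cdot v_I)/4$, so our hypothesis says that $\xi\cdot v_I<1$ for all $I$. Linearize the action so that $p_I$ has weight $v_I-\xi$. By the Hilbert--Mumford criterion, a point is semistable (resp.\ stable) if and only if $\xi$ lies in the convex hull of $\{v_I:p_I\neq0\}$ (resp.\ in its interior). Let $\overline X_s\supset X_s$ be the projective quotient.

\begin{lemma}\label{lem:git}
\begin{enumerate}
\item Near a stable point, either the divisors $D_I$ have normal crossings, or they are given by $u=0$, $u=x^2$, and possibly $y=0$, where $u,x,y$ are part of a coordinate system. In the second case, the two tangent divisors $D_I,D_J$ satisfy $\theta_I+\theta_J>\frac12$.
\item The set $\overline X_s\setminus X_s$ is finite. Up to symmetry, each of its points arises as follows: $s_1=s_2$, and the point is the closed orbit $a_{11}=a_{13}=a_{22}=a_{23}=0$, $a_{12}a_{33}\neq0$. Such a point is present whenever $s_1=s_2$.
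\end{enumerate}
\end{lemma}

\begin{proof}
Given a point of $\LG$, let $Z$ be the set of vertices $I$ with $p_I=0$.

Suppose $Z$ contains no edge of the cube. The convex hull of the other vertices is cut out of the cube by the inequalities $z\cdot v_I\leq1$, $I\in Z$, so the point is stable. The set $Z$ is not a whole parity class: if $a_{11}=a_{22}=a_{33}=\det a=0$, then some $2\times 2$ principal minor vanishes too. So, up to symmetry, the vanishing minors are among $a_{11},a_{22},a_{33}$, or they are $a_{11}$ and $p_{23}$ with $a_{22}\neq0$. These have normal crossings.

Suppose $Z$ contains an edge, and the point is semistable. Some vertex adjacent to this edge is not in $Z$, since otherwise the convex hull lies in the opposite edge. By symmetry we may take this vertex to be $\emptyset$, and the edge to join $\{1\}$ and $\{1,3\}$. Then
\[a_{11}=a_{13}=0,\qquad p_{12}=-a_{12}^2,\qquad p_{123}=-a_{12}^2a_{33}.\]
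If $a_{12}=0$, the convex hull lies in a face of the cube. If $a_{33}=0$, it lies in the half-space $z\cdot v_2\geq1$. So $a_{12}a_{33}\neq0$. The convex hull then lies in the half-space $z_2\geq z_1$, and contains the section of the cube by the plane $z_1=z_2$. In particular $s_2\geq s_1$.

If $s_2>s_1$, at most one of $p_2,p_{23}$ vanishes. The convex hull is half of the cube, with at most one corner removed, and the point is stable. Take $u=a_{11}a_{33}$, $x=a_{13}$, and $y=p_2$ or $p_{23}$. We have $\theta_1+\theta_{13}=\frac12+s_2-s_1>\frac12$.

If $s_2=s_1$, the point is strictly semistable, and the subgroup $\{(t^{-1},t,1)\}$ contracts it to the orbit in (2). The convex hull for that orbit is the section $z_1=z_2$, which contains $\xi$ in its relative interior.
\end{proof}

\section{Proof of the uniformization theorem}

\subsection{The complex hyperbolic structure}
Let $\Psi$ be the Schwarz map.

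\begin{lemma}\label{lem:hodge}
The map $\Psi$ takes values in a ball preserved by $\Gamma(s)$, and has rank $3$ at the identity matrix.
\end{lemma}

\begin{proof}
For $a\in U$, the curve $C_a=\{x_1x_2x_3Q_a=0\}\subset\PP^2$ has normal crossings. Consider
\[\omega_a=\prod_i x_i^{s_i-1}\,Q_a^{-w}\,\Omega.\]
Let $Y_a$ be the normal cyclic cover of $\PP^2$ on which $\omega_a$ becomes single-valued; it has quotient singularities. Let $H\subset H^2(Y_a,\C)$ be the eigenspace containing $\omega_a$. The monodromy of $\omega_a$ around each component of $C_a$ is non-trivial. So the corresponding eigenspace of $H^*(Y_a,\C)$ is the twisted cohomology of the affine surface $\PP^2\setminus C_a$, with or without compact supports. It is therefore concentrated in degree $2$, and $\dim H=\chi(\PP^2\setminus C_a)=4$.

The holomorphic $2$-forms in $H$ are the constant multiples of $\omega_a$. Those in $\overline H$ are the forms $g\prod x_i^{-s_i}Q_a^{w-1}\Omega$ with $g$ a polynomial of degree $-1$, so there are none. Hence $H$ is primitive, with Hodge numbers $(1,3,0)$. By the Hodge--Riemann relations, the flat form $\int\alpha\wedge\bar\alpha$ has signature $(1,3)$, and it is positive on $\omega_a$.

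The periods of $\omega_a$ lie in $S(s)$, as in the proof of Proposition~\ref{prop:reduce}. It remains to see that they span it. For $a$ near the identity, integrate over the four triangles cut out of $\PP^2(\R)$ by the coordinate lines. Up to non-zero constants, these periods are the integrals of $e^{-Q_a(x)}\prod|x_i|^{s_i-1}$ over the orthants of $\R^3$, indexed by sign vectors $\eta$ modulo $\pm1$. Set $a_{ii}=1$, expand in the other entries, and sum against the characters $1,\eta_1\eta_2,\eta_1\eta_3,\eta_2\eta_3$. We obtain non-zero multiples of $1,a_{12},a_{13},a_{23}$, up to terms of order two. This proves both assertions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unif}(1)]
Let $F_0,\dots,F_3$ be a basis of $S(s)$. Let $\nu$ be the contraction of $\bigwedge_{i\leq j}da_{ij}$ with the three vector fields generating the action of $T$. It is non-zero at points with finite stabilizer. The ratios $F_k/F_0$ are $T$-invariant, so
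\[
\sum_k(-1)^kF_k\,dF_0\wedge\cdots\wedge\widehat{dF_k}\wedge\cdots\wedge dF_3=J\,\nu
\]
for a multivalued holomorphic function $J$ on $U$. Put $R=J\prod_Ip_I^{1-\theta_I}$. By Lemma~\ref{lem:local}, each branch of $R$ extends holomorphically across the points of $D_3$ lying on no other $D_I$.

The Jacobian of $\iota$ is $\pm a_{11}^{-4}$. So, under the correspondence of Lemma~\ref{lem:sym}, $J$ is replaced by $\pm a_{11}^{-6}J\circ\iota$. Since $\sum_I(1-\theta_I)=6$, the function $R$ is replaced by a constant multiple of $R\circ\iota$. By symmetry, $R$ extends in the same way across every $D_I$. It is thus a multivalued holomorphic function on the complement of a subvariety of codimension two in $\LG$. As $\LG$ is projective and simply connected, $R$ is constant. It is non-zero by Lemma~\ref{lem:hodge}. Hence
\[J=c\prod_Ip_I^{\theta_I-1},\qquad c\neq0.\]

So $\Psi$ is a local isomorphism on any slice transverse to the $T$-orbits in $U$. Near a point lying on exactly one $D_I$, the same formula and Lemma~\ref{lem:local} show that $\Psi$ is a local isomorphism as a function of $(p_I^{\theta_I},z_2,z_3)$, where $(p_I,z_2,z_3)$ are coordinates on a slice. As $\theta_I$ is rational, it is holomorphic and open on a finite cyclic cover of the slice. Its values lie in the closed ball, and hence in the open ball.
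\end{proof}

\subsection{Orbifold charts and completeness}
The argument follows the pattern of \cite{DM,Thu,CHL}.

\begin{proof}[Proof of Theorem~\ref{thm:unif}(2)]
If $\theta_I$ and $\frac12-\theta_I$ are both reciprocals of positive integers, then $\theta_I\in\{\frac13,\frac14,\frac16\}$. By \eqref{eq:theta}, the four values with $|I|$ odd are then $(\frac14,\frac14,\frac14,\frac14)$, $(\frac13,\frac13,\frac16,\frac16)$ or $(\frac13,\frac14,\frac14,\frac16)$ in some order. Up to symmetry this gives the three parameters listed. Fix one of them, and write $\theta_I=1/n_I$.

\emph{Step 1: charts.} Let $\Sigma$ be a small slice at a stable point. We claim that $\Sigma$ has a smooth, simply connected Galois cover $Y$, branched to order $n_I$ along each $D_I$ and nowhere else. This is clear at normal crossings. In the remaining case of Lemma~\ref{lem:git}(1), the orders along $u=0$ and $u=x^2$ are $\{3,3\}$ or $\{3,4\}$. We use the quotient map $\C^2\to\C^2$ of the reflection group $G_5$ or $G_{10}$, respectively. In terms of Klein's tetrahedral and octahedral forms \cite{Klein}, scaled so that $f_4^3-g_4^3=f_6^2$ and $f_8^3-f_6^4=f_{12}^2$, these maps are $(u,x)=(f_4^3,f_6)$ and $(u,x)=(f_8^3,f_{12})$.

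The fundamental group of the part of $Y$ over $U$ is generated by meridians, and these have trivial monodromy. So $\Psi$ is single-valued there. Being bounded, it extends to $Y$. By part (1), its Jacobian has no zeros in codimension one, hence no zeros at all. So $\Psi$ is a local isomorphism from $Y$ to $\BB^3$. The finite stabilizer in $T/\{\pm1\}$ may be assumed to preserve $\Sigma$, and its elements lift to $Y$. These charts make $X_s$ a complex hyperbolic orbifold with holonomy group $\Gamma(s)$.

\emph{Step 2: the boundary points.} Consider a point of $\overline X_s\setminus X_s$, normalized as in Lemma~\ref{lem:git}(2). Set $a_{12}=a_{33}=1$ and $(u,x,v,y)=(a_{11},a_{13},a_{22},a_{23})$. Near this point, $\overline X_s$ is the quotient of $\C^4$ by $\C^\times$ acting with weights $(2,1,-2,-1)$. Put
\[r=\max(|u|^{1/2},|x|)\cdot\max(|v|^{1/2},|y|).\]
The set $N=\{0<r<\frac14\}$ is a connected punctured neighbourhood of the point. The only divisors $D_I$ meeting it are $u=0$, $u=x^2$, $v=0$ and $v=y^2$. The action
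\[\zeta\cdot(u,x,v,y)=(\zeta^2u,\zeta x,v,y)\]
preserves these divisors and multiplies $r$ by $|\zeta|$. Moving $\zeta$ once around the unit circle defines a deck transformation of the universal orbifold cover $\widetilde N$. Let $g\in\Gamma(s)$ be its holonomy.

We claim that $g$ has no fixed point in $\BB^3$. At a point of the curve $u=v=0$ in $N$, decompose $S(s)$ into eigenspaces for the two commuting meridians. Solutions with a non-trivial eigenvalue vanish on the curve, and the others are holomorphic in $a$. By \eqref{eq:euler}, the latter restrict on $a_{11}=a_{22}=0$ to functions $a_{12}^{-s_1}a_{33}^{-s_3/2}f(\lambda)$, where $\lambda=2a_{13}a_{23}/(a_{12}a_{33})$. The equation $\partial_{12}\partial_{33}F=\partial_{13}\partial_{23}F$ becomes
\[
\vartheta^2f=\lambda(\vartheta+s_1)(\vartheta+\tfrac{s_3}2)f,\qquad\vartheta=\lambda\frac d{d\lambda}.
\]
By Step 1, $\Psi$ is non-constant on the curve. So it maps the curve into a complex geodesic, by the Schwarz map of this equation. The equation has a double exponent at $\lambda=0$, and $\zeta$ multiplies $\lambda$ by $\zeta$. Hence $g$ preserves this geodesic and acts on it as a parabolic element. A fixed point of $g$ in $\BB^3$ would project orthogonally to a fixed point on the geodesic. This proves the claim.

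\emph{Step 3: completeness.} For $q\in\widetilde N$, the orbit $\zeta\cdot q$ is defined on the universal cover of the punctured disc $0<|\zeta|<1/(4r(q))$. By the Schwarz--Pick lemma there is a constant $C$ with
\[\operatorname{dist}\big(\Psi(q),g\Psi(q)\big)\leq \frac{C}{\log(1/(4r(q)))}.\]
If $X_s$ were incomplete, it would contain a path of finite length converging to one of the finitely many points of $\overline X_s\setminus X_s$. The image under $\Psi$ of a lift of this path would converge in $\BB^3$. By the estimate, the limit would be fixed by $g$, contradicting Step 2.

So $X_s$ is a complete complex hyperbolic orbifold. Hence $\Gamma(s)$ is discrete and $X_s\simeq\Gamma(s)\backslash\BB^3$. By the Ahlfors--Schwarz lemma, the volume form on a smooth Zariski open subset is dominated by a form of Poincar\'e type on a normal crossings compactification, so the volume is finite. Finally, $X_s$ is non-compact by Lemma~\ref{lem:git}(2), since $s_1=s_2$ in all three cases.
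\end{proof}

\section{Some loose ends}

\subsection{What is not proved}
Theorem~\ref{thm:main} produces no new commensurability class, and it does not decide whether $\PU(n,1)$ contains non-arithmetic lattices for $n\geq4$. It shows that no such lattice is the monodromy group of an $A$-hypergeometric system of minimal rank. The same goes for the non-arithmetic lattice in $\PU(3,1)$ attached to the reflection group $G_{29}$ in \cite{CHL}, since Deraux \cite{Der} proved that it is not commensurable with a Deligne--Mostow lattice.

\subsection{Larger rank}
A system of rank $r>n+1$ may still have monodromy in $\PU(r-1,1)$, with a Schwarz map of positive codimension. A resonant system may also have a subquotient of smaller rank which uniformizes a ball quotient. Proposition~\ref{prop:minimal} applies to neither situation, and we leave both open.

\begin{thebibliography}{DPP21}

\bibitem[Ado94]{Ado} A. Adolphson, \emph{Hypergeometric functions and rings generated by monomials}, Duke Math. J. 73 (1994).

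\bibitem[BN07]{BN} V. Batyrev and B. Nill, \emph{Multiples of lattice polytopes without interior lattice points}, Mosc. Math. J. 7 (2007).

\bibitem[Beu11]{Beu} F. Beukers, \emph{Irreducibility of $A$-hypergeometric systems}, Indag. Math. 21 (2011).

\bibitem[CHL05]{CHL} W. Couwenberg, G. Heckman and E. Looijenga, \emph{Geometric structures on the complement of a projective arrangement}, Publ. Math. IH\'ES 101 (2005).

\bibitem[DM86]{DM} P. Deligne and G. D. Mostow, \emph{Monodromy of hypergeometric functions and non-lattice integral monodromy}, Publ. Math. IH\'ES 63 (1986).

\bibitem[Der20]{Der} M. Deraux, \emph{A new non-arithmetic lattice in $\PU(3,1)$}, Algebr. Geom. Topol. 20 (2020).

\bibitem[DPP16]{DPP16} M. Deraux, J. R. Parker and J. Paupert, \emph{New non-arithmetic complex hyperbolic lattices}, Invent. Math. 203 (2016).

\bibitem[DPP21]{DPP21} M. Deraux, J. R. Parker and J. Paupert, \emph{New non-arithmetic complex hyperbolic lattices II}, Michigan Math. J. 70 (2021).

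\bibitem[GKZ90]{GKZ} I. M. Gelfand, M. M. Kapranov and A. V. Zelevinsky, \emph{Generalized Euler integrals and $A$-hypergeometric functions}, Adv. Math. 84 (1990).

\bibitem[GZK89]{GZK} I. M. Gelfand, A. V. Zelevinsky and M. M. Kapranov, \emph{Hypergeometric functions and toral manifolds}, Funct. Anal. Appl. 23 (1989).

\bibitem[Hot98]{Hotta} R. Hotta, \emph{Equivariant $D$-modules}, arXiv:math/9805021.

\bibitem[Kat96]{Katz} N. M. Katz, \emph{Rigid local systems}, Ann. of Math. Stud. 139, Princeton University Press, 1996.

\bibitem[Kle84]{Klein} F. Klein, \emph{Vorlesungen \"uber das Ikosaeder}, Teubner, 1884.

\bibitem[Mos86]{Mos86} G. D. Mostow, \emph{Generalized Picard lattices arising from half-integral conditions}, Publ. Math. IH\'ES 63 (1986).

\bibitem[Mos88]{Mos88} G. D. Mostow, \emph{On discontinuous action of monodromy groups on the complex $n$-ball}, J. Amer. Math. Soc. 1 (1988).

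\bibitem[SST00]{SST} M. Saito, B. Sturmfels and N. Takayama, \emph{Gr\"obner deformations of hypergeometric differential equations}, Springer, 2000.

\bibitem[SW12]{SW} M. Schulze and U. Walther, \emph{Resonance equals reducibility for $A$-hypergeometric systems}, Algebra Number Theory 6 (2012).

\bibitem[Sti05]{Sti} J. Stienstra, \emph{GKZ hypergeometric structures}, arXiv:math/0511351.

\bibitem[Tan00]{Tan} T. Tanisaki, \emph{Hypergeometric systems and Radon transforms for Hermitian symmetric spaces}, Adv. Stud. Pure Math. 26 (2000).

\bibitem[Thu98]{Thu} W. P. Thurston, \emph{Shapes of polyhedra and triangulations of the sphere}, Geom. Topol. Monogr. 1 (1998).

\bibitem[Yu26]{Yu} C. Yu, \emph{A nonarithmetic lattice from a mirror in the Couwenberg--Heckman--Looijenga construction}, arXiv:2611.00270.

\bibitem[YZ24]{YuZheng} C. Yu and Z. Zheng, \emph{Commensurability among Deligne--Mostow monodromy groups}, arXiv:2411.09682.

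\bibitem[YZ26]{YuZhong} C. Yu and Y. Zhong, \emph{Commensurability relations between Deligne--Mostow--Thurston and Ghazouani--Pirio monodromy groups}, arXiv:2609.11482.

\end{thebibliography}

\end{document}
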